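\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fs}{\dot{\mathrm{F}}^{\beta}_{\infty,q}}
\newcommand{\Ts}{\mathrm{T}^{\infty,q,r}_{\beta}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Tent spaces and endpoint Triebel--Lizorkin spaces]{A short proof of the
tent space characterization of endpoint Triebel--Lizorkin spaces}
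\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Haardt's characterization of
$\Fs$ by tent spaces with Whitney averages, for the full range of parameters
and kernels. The dyadic and the continuous extension of a distribution to the
upper half-space are shown to dominate each other pointwise through one
positive integral operator, and this operator preserves Carleson measures by
Tonelli's theorem. No maximal function, John--Nirenberg inequality or sequence
space is needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{H}, Haardt settled the endpoint case of the description of homogeneous
Triebel--Lizorkin spaces by tent spaces with Whitney averages, which had been
obtained for $p<\infty$ in \cite{ABH}. In such a description the dyadic
Littlewood--Paley blocks are replaced by the dilates $\Phi_s$ of a Schwartz
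function that need not be band-limited, the heat kernel being the model case.
Tent spaces go back to Coifman, Meyer and Stein \cite{CMS}, and the scale with
Whitney averages to Huang \cite{Huang}. The endpoint theorem
\cite[Thm.~2.5]{H} states, roughly, that
\[
  f\in\Fs \quad\Longleftrightarrow\quad (\Phi_s*f)(y)\in\Ts
\]
for all $\beta\in\IR$, $0<q<\infty$ and $0<r\le\infty$, provided that $\Phi$
satisfies a Tauberian condition and has vanishing moments up to an order $R$
with $R+1>\beta$. This article gives an elementary proof under the same
hypotheses, see Theorem~\ref{thm:main}. The proof also constructs the
realization of $\Fs$ that the statement requires, and it identifies the
polynomials that the tent space quasi-norm does not see.

\subsection{Earlier proofs}

Characterizations by general Schwartz kernels, without Whitney averages, are due
to Bui, Paluszy\'nski and Taibleson \cite{BPT1,BPT2} and, for $p=\infty$, to Bui
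and Taibleson \cite{BT}. Further versions can be found in
\cite{BC,KVV,LSUYY,Rychkov,Ullrich}. These works pass through Peetre's maximal
function, and treat small exponents by the sub-mean value inequality of
Str\"omberg and Torchinsky \cite[Ch.~V]{ST} or a variant of it. Whitney averages
are treated for $p<\infty$ in \cite{ABH}, and with matrix weights in \cite{BGX}.

The only proof that we know for $p=\infty$ and all $r$ is the one in \cite{H}.
It starts from an estimate of \cite{ABH}, itself based on \cite{Ullrich}, and
uses a convolution lemma and the Peetre maximal characterization from
\cite{LSUYY}. The convolution lemma requires a large exponent of integrability.
Passing to that exponent and back takes the Fefferman--Stein vector-valued
inequality and two John--Nirenberg-type theorems, one for $\Fs$ and one for
$\Ts$. The second is derived from the sequence space theory of \cite{FJ}.
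None of these results is used below.

\subsection{Roadmap and methods}

We view the weighted blocks $2^{k\beta}\Delta_kf$ as a function $v$ on the
upper half-space and compare it directly with $u=s^{-\beta}\Phi_s*f$. For every
$0<\gamma\le1$ we prove, with $f$ suitably realized, that
\begin{equation}\label{eq:idea}
  |v|^\gamma\lesssim K(|u|^\gamma)\qquad\text{and}\qquad
  |u|^\gamma\lesssim K(|v|^\gamma),
\end{equation}
where $K$ is an explicit integral operator with a positive kernel.

\subsubsection*{Characterization of $\Fs$}
Section~\ref{sec:char} deduces the theorem from \eqref{eq:idea}. The operator
$K$ preserves Carleson measures however slowly its kernel decays across scales,
so the exponent of integrability never has to be changed. The kernel is
essentially constant on Whitney boxes, so Whitney averages cost nothing. The
parameters $q$ and $r$ enter only through Jensen's inequality, and there are no
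cases to distinguish. The kernel is of the type used by Forelli and Rudin
\cite{FR}, and is a continuous analogue of the almost diagonal matrices of
\cite{FJ}.

\subsubsection*{Pointwise estimates}
Section~\ref{sec:pointwise} proves both halves of \eqref{eq:idea} from one
lemma on weighted integrals, Lemma~\ref{lem:descent}. Splitting
$g=g^{1-\gamma}g^\gamma$ and absorbing the first factor is the idea of
Str\"omberg and Torchinsky, and the first half of \eqref{eq:idea} is a form of
their inequality. The one-sided reproducing formula and the averaging over a
geometric sequence of scales follow \cite{Rychkov,Ullrich}. The usual argument
absorbs a maximal function, whose finiteness has to be established separately;
see \cite{Ullrich} for a discussion of this point. We absorb an integral
instead, and gain one power of the weight in doing so. A single inequality then
gives both the finiteness and the estimate.

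\subsection{Notation}

We put $\jb{x}=1+|x|$, so that $\jb{x-y}^{-1}\le\jb{x}\jb{y}^{-1}$. Dilations
and Fourier transforms are $\Psi_s=s^{-d}\Psi(\cdot/s)$ and
$\widehat\Psi(\xi)=\int e^{-ix\cdot\xi}\Psi(x)\dd x$. Points of
$\IR^{d+1}_+=(0,\infty)\times\IR^d$ are written $z=(t,x)$ and $w=(s,y)$, and
$z_0=(1,0)$. We use the measure $\mathrm{d}\mu(z)=\mathrm{d}x\dd t/t$ and the
Whitney boxes $W(z)=(t/2,t]\times B(x,t)$. Averages $\fint$ are taken with
respect to Lebesgue measure. Constants implied by $\lesssim$ and $\simeq$ may
depend on the parameters and on the fixed kernels, but never on $f$ or on the
point under consideration.

\section{Characterization of endpoint Triebel--Lizorkin spaces}
\label{sec:char}

Let $\cS=\cS_{-1}$ be the Schwartz space on $\IR^d$. For
$R\in\IN_0\cup\{\infty\}$, let $\cS_R$ be the subspace of functions whose moments
of order at most $R$ vanish. Its dual is $\cS_R'=\cS'/\cP_R$, where $\cP_R$
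consists of the polynomials of degree at most $R$ and $\cP_{-1}=\{0\}$. We
represent elements of $\cS_R'$ by tempered distributions, and convergence in
$\cS_R'$ is understood in the weak$^*$ sense.

Fix $\psi\in\cS$ with $\supp\widehat\psi\subset\{1/2\le|\xi|\le2\}$ and
$\sum_{k\in\IZ}\widehat\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Put
$\Delta_kf=\psi_{2^{-k}}*f$, and recall that $f=\sum_k\Delta_kf$ in
$\cS_\infty'$.

\begin{definition}
Let $\beta\in\IR$ and $0<q<\infty$. Following \cite{FJ}, the space $\Fs$
consists of those $f\in\cS_\infty'$ for which
\[
  \|f\|_{\Fs}\coloneqq\sup_{Q}\bigg(\fint_Q\sum_{k:\,2^{-k}\le\ell(Q)}
  2^{k\beta q}|\Delta_kf(x)|^q\dd x\bigg)^{1/q}
\]
is finite. The supremum runs over the dyadic cubes, and $\ell(Q)$ is the side
length.
\end{definition}

\begin{definition}
For measurable $g$ on $\IR^{d+1}_+$ and $0<r\le\infty$, put
\[
  \|g\|_{\cC}\coloneqq\sup_{\tau>0,\,y\in\IR^d}\int_0^\tau\fint_{B(y,\tau)}
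  |g(t,x)|\,\frac{\mathrm{d}x\dd t}{t},\qquad
  A_rg(z)\coloneqq\bigg(\fint_{W(z)}|g|^r\bigg)^{1/r},
\]
with an essential supremum if $r=\infty$. The tent space $\Ts$ is defined by the
quasi-norm
\[
  \|F\|_{\Ts}\coloneqq\big\|\big(A_r(s^{-\beta}F)\big)^q\big\|_{\cC}^{1/q}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\beta\in\IR$, $0<q<\infty$, $0<r\le\infty$, and let $R\ge-1$ be an integer
with $R+1>\beta$. Let $\Phi\in\cS_R$, and suppose that $\widehat\Phi$ has no
zero in $\{\varepsilon/2<|\xi|<\varepsilon\}$ for some $\varepsilon>0$. Put
\[
  X\coloneqq\big\{f\in\cS_R':\ \|f\|_X\coloneqq\|\Phi_s*f\|_{\Ts}<\infty\big\}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\in X$, then its restriction to $\cS_\infty$ lies in $\Fs$, and
$\|f\|_{\Fs}\lesssim\|f\|_X$.
\item If $f\in\Fs$, then $f^\natural\coloneqq\sum_k\Delta_kf$ converges in
$\cS_R'$ to an extension of $f$, and $\|f^\natural\|_X\lesssim\|f\|_{\Fs}$.
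\item If $f\in X$, then $f-f^\natural$ belongs to
\[
  \cN\coloneqq\{P\in\cP_\infty/\cP_R:\ \Phi_s*P=0\text{ for all }s>0\}.
\]
\end{enumerate}
Thus, with $\Fs$ realized in $\cS_R'$ by $f\mapsto f^\natural$, we have
$X=\Fs\oplus\cN$ and $\|f\|_X\simeq\|f\|_{\Fs}$ for all $f\in X$.
\end{theorem}

\begin{remark}
The map $f\mapsto f^\natural$ is the usual realization, and $\cN$ is exactly the
null space of $\|\cdot\|_X$. So the theorem says that $\Fs=X$, with equivalent
quasi-norms, once elements of $X$ at distance zero are identified. In
\cite[Thm.~2.5, Rem.~2.6]{H} the identity is stated as an equality of subsets of
$\cS_R'$. This is literally true precisely when $\cN=\{0\}$, and otherwise the
identification is necessary. For example, take $\beta=R=0$ and
$\Phi=\Delta e^{-|x|^2}$. The function $x\mapsto x_1$ is a nonzero element of
$\cS_0'$ that lies in $\cN$. It vanishes in $\cS'_\infty$, so it belongs to no
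linear realization of $\Fs$.
\end{remark}

For $f\in\cS'$ we consider the two extensions
\[
  u(s,y)\coloneqq s^{-\beta}(\Phi_s*f)(y),\qquad
  v(s,y)\coloneqq2^{k\beta}\Delta_kf(y)\quad(2^{-k-1}<s\le2^{-k}).
\]
A ball of radius $\tau$ is covered by $2^d$ dyadic cubes of side length in
$[2\tau,4\tau)$, and a cube $Q$ lies in a ball of radius $\sqrt d\,\ell(Q)$.
Hence
\begin{equation}\label{eq:norms}
  \|f\|_{\Fs}^q\simeq\big\||v|^q\big\|_{\cC},\qquad
  \|f\|_X^q=\big\|(A_ru)^q\big\|_{\cC}.
\end{equation}
To compare $u$ and $v$ we use, for $\delta>0$ and measurable $g\ge0$, the operator
\[
  Kg(z)\coloneqq\int_{\IR^{d+1}_+}\kappa(z,w)g(w)\dd\mu(w),\qquad
  \kappa(z,w)\coloneqq\frac{(st)^\delta}{(s+t+|x-y|)^{d+2\delta}}.
\]
The kernel is symmetric. Composition with the maps
$(s,y)\mapsto(\lambda s,x+\lambda y)$, $\lambda>0$, $x\in\IR^d$, commutes with
$K$ and $A_r$ and preserves $\|\cdot\|_\cC$.

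\begin{lemma}\label{lem:K}
Let $\delta>0$ and $g\ge0$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa(z',w)\simeq\kappa(z,w)$, and so $Kg(z')\simeq Kg(z)$, whenever
$z'\in W(z)$;
\item $(Kg)^p\lesssim K(g^p)$ for $1\le p<\infty$;
\item $Kg\lesssim K(A_1g)$;
\item $\|Kg\|_\cC\lesssim\|g\|_\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z'=(t',x')\in W(z)$ we have $t'\simeq t$ and $|x-x'|<t$.

(b) Integration in $y$ shows that $K1$ is a multiple of
$\int_0^\infty(st)^\delta(s+t)^{-2\delta}\dd s/s$, which is a finite constant.
Now apply Jensen's inequality.

(c) Fix $w'=(s',y')$. Every $w\in[s',2s')\times B(y',s')$ satisfies
$w'\in W(w)$, $|W(w)|\simeq(s')^{d+1}$ and, by (a),
$\kappa(z,w)\simeq\kappa(z,w')$. These $w$ form a set of $\mu$-measure
$\simeq(s')^d$. Tonelli's theorem therefore gives
$K(A_1g)(z)\gtrsim\int\kappa(z,w')g(w')\dd y'\dd s'/s'=Kg(z)$.

(d) Put $E_j=(0,2^j]\times B(0,2^j)$. By invariance it suffices to bound
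\[
  \int_{E_0}Kg\dd\mu=\int g\,\omega\dd\mu,\qquad\text{where}\quad
  \omega(w)\coloneqq\int_{E_0}\kappa(z,w)\dd\mu(z).
\]
By symmetry, $\omega\le K1\lesssim1$. If $z\in E_0$ and $w\notin E_j$ with
$j\ge1$, then $s+t+|x-y|\ge2^{j-1}$, so that
$\kappa(z,w)\lesssim t^\delta2^{-j(d+\delta)}$. Since $t^\delta$ is
$\mu$-integrable on $E_0$, we obtain
$\omega\lesssim\sum_{j\ge1}2^{-j(d+\delta)}\mathbf 1_{E_j}$. Consequently,
$\int g\,\omega\dd\mu\lesssim\sum_{j\ge1}2^{-j\delta}\|g\|_\cC$.
\end{proof}

Here is the precise form of \eqref{eq:idea}. It is proved in
Section~\ref{sec:pointwise}.

\begin{proposition}\label{prop:pointwise}
Let $\beta,R,\Phi$ be as in Theorem~\ref{thm:main}, let $0<\gamma\le1$, and
define $K$ with $\delta=\gamma(R+1-\beta)$. There is a continuous norm
$\|\cdot\|_*$ on $\cS$ such that every $f\in\cS'$ satisfies
\begin{align}
  |v(z)|^\gamma&\lesssim K(|u|^\gamma)(z)&&(z\in\IR^{d+1}_+),\label{eq:A}\\
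  \sum_{k\in\IZ}|(\Psi*\Delta_kf)(0)|
  &\lesssim\|\Psi\|_*\big[K(|v|^\gamma)(z_0)\big]^{1/\gamma}
  &&(\Psi\in\cS_R).\label{eq:B}
\end{align}
If $f=\sum_k\Delta_kf$ in $\cS_R'$, then also
\begin{equation}\label{eq:C}
  |u(z)|^\gamma\lesssim K(|v|^\gamma)(z)\qquad(z\in\IR^{d+1}_+).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma=\min\{1,q,r\}$. The letters (a)--(d) refer to Lemma~\ref{lem:K},
and (b) is always applied with $p=q/\gamma$.

\medskip\noindent\textbf{Step 1: We show (i).}
By \eqref{eq:A}, (c) and the inequality $A_\gamma u\le A_ru$,
\[
  |v|^\gamma\lesssim K(|u|^\gamma)\lesssim K\big((A_\gamma u)^\gamma\big)
  \le K\big((A_ru)^\gamma\big).
\]
Thus $|v|^q\lesssim K((A_ru)^q)$ by (b). Now use (d) and \eqref{eq:norms}.

\medskip\noindent\textbf{Step 2: We show (ii).}
Let $f\in\Fs$. By (b), (a) and (d),
\[
  \big[K(|v|^\gamma)(z_0)\big]^{q/\gamma}\lesssim K(|v|^q)(z_0)
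  \lesssim\int_{W(z_0)}K(|v|^q)\dd\mu\lesssim\big\||v|^q\big\|_\cC<\infty.
\]
So \eqref{eq:B} shows that $\sum_k\Delta_kf$ converges on $\cS_R$ to a continuous
functional $f^\natural$. It agrees with $f$ on $\cS_\infty$, and hence has the
same blocks $\Delta_k f$ and the same function $v$. Form $u$ from $f^\natural$.
Then \eqref{eq:C}, (a) and (b) give
\[
  (A_ru(z))^q\le\sup_{W(z)}|u|^q\lesssim K(|v|^q)(z).
\]
We conclude again by (d) and \eqref{eq:norms}.

\medskip\noindent\textbf{Step 3: We show (iii).}
Let $f\in X$. By Steps 1 and 2, $P=f-f^\natural$ lies in $X$. It vanishes on
$\cS_\infty$, so it is a polynomial. By Taylor's formula and the moment
condition, $F(s,y)=(\Phi_s*P)(y)$ is a polynomial in $(s,y)$ that is divisible by
$s^{R+1}$. Suppose that $F\ne0$, and let $F_m$ be its homogeneous part of highest
degree, so that $m\ge R+1>\beta$. As $\lambda\to\infty$, we have
$\lambda^{-m}F(\lambda\,\cdot)\to F_m$ uniformly on each Whitney box, whereas
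\[
  \|\lambda^{-m}F(\lambda\,\cdot)\|_{\Ts}=\lambda^{\beta-m}\|F\|_{\Ts}\to0.
\]
Fatou's lemma gives $\|F_m\|_{\Ts}=0$, a contradiction. Hence $P\in\cN$.

Finally, (iii) gives $\|f\|_X=\|f^\natural\|_X$ for $f\in X$, so the equivalence
of quasi-norms follows from (i) and (ii). The sum $\Fs\oplus\cN$ is direct
because polynomials vanish on $\cS_\infty$.
\end{proof}

If $\int\Phi=1$, then $R=-1$ and $\Phi_s*P\to P$ as $s\to0$ for every polynomial
$P$, so that $\cN=\{0\}$. The choice $\Phi(x)=(4\pi)^{-d/2}e^{-|x|^2/4}$ thus
recovers \cite[Prop.~2.7]{H}.

\begin{proposition}[Gauss--Weierstrass characterization]
Let $\beta<0$, $0<q<\infty$ and $0<r\le\infty$. As subspaces of $\cS'$,
\[
  \Fs=\{f\in\cS':\ e^{s^2\Delta}f\in\Ts\},
\]
and $\|f\|_{\Fs}\simeq\|e^{s^2\Delta}f\|_{\Ts}$ on this space.
\end{proposition}

\section{Pointwise estimates}
\label{sec:pointwise}

We need two lemmas. The first is a standard almost orthogonality estimate,
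compare \cite[Lem.~2.1]{BPT1}.

\begin{lemma}\label{lem:kernel}
Let $\widehat\eta\in C_c^\infty(\IR^d\setminus\{0\})$ and $n\in\IN$. There is a
continuous norm $\|\cdot\|_*$ on $\cS$ such that, for $\Psi\in\cS_R$, $s>0$ and
$y\in\IR^d$,
\[
  |(\Psi*\eta_s)(y)|\lesssim\|\Psi\|_*\min\{s^n,s^{-R-1-d}\}\,\jb{y/s}^{-n}.
\]
\end{lemma}

\begin{proof}
We have $\Psi*\eta_s=h_s$ with
$\widehat h(\xi)=\widehat\Psi(\xi/s)\widehat\eta(\xi)$. On $\supp\widehat\eta$,
the derivatives of order at most $n$ of $\xi\mapsto\widehat\Psi(\xi/s)$ are
$O(s^{n+d})$ for $s\le1$, by rapid decay. They are $O(s^{-R-1})$ for $s\ge1$, by
Taylor's formula at the origin. In both cases the constant is a Schwartz norm of
$\Psi$. The same bounds hold for $\jb{y}^n|h(y)|$ by Fourier inversion.
\end{proof}

The second lemma lowers the exponent from $1$ to $\gamma$.

\begin{lemma}\label{lem:descent}
Let $\rho\ge1$ and $g\ge0$ be finite measurable functions on a measure space
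$(\Omega,\nu)$, and put $J_n=\int\rho^{-n}g\dd\nu$. Suppose that $J_n<\infty$ for
large $n$, and that there are constants $C_n>0$ with
\begin{equation}\label{eq:hyp}
  g\le C_n\,\rho^{n+d}J_n\qquad\text{for all }n\in\IN.
\end{equation}
Then, for $0<\gamma\le1$ and $L\in\IN$,
\[
  J_L^\gamma\le C_L^{1-\gamma}\int\rho^{d+1-\gamma L}g^\gamma\dd\nu.
\]
\end{lemma}

\begin{proof}
Call the last integral $I$ and assume that it is finite. Let $n\ge L$ be such
that $J_n<\infty$. Write $g=g^{1-\gamma}g^\gamma$ and apply \eqref{eq:hyp} to the
first factor. Since $1-n+(1-\gamma)(n+d)\le d+1-\gamma L$, we get
\[
  J_n\le J_{n-1}\le(C_nJ_n)^{1-\gamma}I.
\]
In particular $J_{n-1}<\infty$, and downward induction gives $J_L<\infty$. If
$J_L\ne0$, take $n=L$ and divide by $J_L^{1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Let $\lambda\in2^\IZ$ and $x\in\IR^d$. Replacing $f$ by
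$\lambda^{-\beta}f(x+\lambda\,\cdot)$ composes both $u$ and $v$ with the map
$(s,y)\mapsto(\lambda s,x+\lambda y)$, and preserves the condition
$f=\sum_k\Delta_kf$. It is therefore enough to prove \eqref{eq:A} and
\eqref{eq:C} at $z=(t,0)$ with $1/2<t\le1$. At such a point
\[
  v(z)=(\psi*f)(0),\qquad u(z)=t^{-\beta}(\Phi_t*f)(0),
\]
and by Lemma~\ref{lem:K}(a) the right-hand sides may be evaluated at $z_0$. Write
\[
  \kappa_0(s,y)\coloneqq\kappa(z_0,(s,y))=s^\delta(1+s+|y|)^{-d-2\delta},
\]
and fix $L\in\IN$ so large that
$N\coloneqq\gamma L-d-1\ge d+2\delta+|\beta|$.

\medskip\noindent\textbf{Step 1: We show \eqref{eq:A}.}
Let $b=3/4$. Choose $\theta\in\cS$ with
$\widehat\theta\in C_c^\infty(B(0,\varepsilon))$ and $\widehat\theta=1$ on
$B(0,b\varepsilon)$. As $b^2>1/2$, the function
$\widehat\theta(\xi)-\widehat\theta(\xi/b)$ has compact support in the annulus
where $\widehat\Phi$ has no zero. Hence $\theta-\theta_{1/b}=\eta*\Phi$ for some
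$\eta$ with $\widehat\eta\in C_c^\infty(\IR^d\setminus\{0\})$.

Fix $a\in(2\varepsilon,2\varepsilon/b]$; all constants will be independent of
$a$. For $j\ge0$ put $s_j=ab^j$ and $g_j=\Phi_{s_j}*f$. Then
$\theta_{s_j}-\theta_{s_{j-1}}=\eta_{s_j}*\Phi_{s_j}$ for $j\ge1$. Since
$\theta_s*\Psi\to\Psi$ in $\cS$ as $s\to0$, telescoping gives the pointwise
identity
\begin{equation}\label{eq:repro}
  \Psi*f=\theta_{s_i}*\Psi*f+\sum_{j>i}(\Psi*\eta_{s_j})*g_j
  \qquad(\Psi\in\cS,\ i\ge0).
\end{equation}

We apply Lemma~\ref{lem:descent} on $\IN_0\times\IR^d$, with the product of
counting and Lebesgue measure, to $g(j,y)=|g_j(y)|$ and
$\rho(j,y)=b^{-j}\jb{y}$. Thus
\[
  J_n=\sum_{j\ge0}b^{jn}\int_{\IR^d}\jb{y}^{-n}|g_j(y)|\dd y.
\]
Because $f$ is tempered, $g$ is bounded by a multiple of some power of $\rho$, so
$J_n<\infty$ for large $n$. To check \eqref{eq:hyp}, take $\Psi=\Phi_{s_i}$ in
\eqref{eq:repro}. This gives $g_i=\sum_{j\ge i}h_{ij}*g_j$, where
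$h_{ii}=\theta_{s_i}$ and $h_{ij}=(\Phi*\eta_{b^{j-i}})_{s_i}$ for $j>i$. By
Lemma~\ref{lem:kernel}, the rapid decay of $\theta$ and the bound $s_j\lesssim1$,
\[
  |h_{ij}(y)|\le C_n'\,s_i^{-d}\,b^{(j-i)n}\jb{y/s_j}^{-n}
  \le C_n\,b^{-i(n+d)}\,b^{jn}\jb{y}^{-n}\qquad(j\ge i).
\]
Since $\jb{x-y}^{-n}\le\jb{x}^n\jb{y}^{-n}$, we obtain
$|g_i(x)|\le C_n\rho(i,x)^{n+d}J_n$, with $C_n$ independent of $f$. This is
\eqref{eq:hyp}.

Next take $\Psi=\psi$ and $i=0$ in \eqref{eq:repro}. The first term vanishes
because $\widehat{\theta_a}$ is supported in $B(0,1/2)$. Moreover,
$|(\psi*\eta_{s_j})(y)|\lesssim\rho(j,y)^{-L}$ by Lemma~\ref{lem:kernel}. Hence
$|(\psi*f)(0)|\lesssim J_L$, and Lemma~\ref{lem:descent} yields
\begin{align*}
  |(\psi*f)(0)|^\gamma
  &\lesssim\sum_{j\ge0}\int_{\IR^d}s_j^{N+\gamma\beta}\jb{y}^{-N}
     |u(s_j,y)|^\gamma\dd y\\
  &\lesssim\sum_{j\ge0}\int_{\IR^d}\kappa_0(s_j,y)|u(s_j,y)|^\gamma\dd y,
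\end{align*}
where we used $s_j\lesssim1$ and the choice of $N$. Now integrate over
$a\in(2\varepsilon,2\varepsilon/b]$ against $\mathrm{d}a/a$. The points $s_j$ run
through disjoint intervals, so
$|(\psi*f)(0)|^\gamma\lesssim K(|u|^\gamma)(z_0)$.

\medskip\noindent\textbf{Step 2: We show \eqref{eq:B} and \eqref{eq:C}.}
Choose $\zeta$ with $\widehat\zeta\in C_c^\infty(\IR^d\setminus\{0\})$ and
$\zeta*\psi=\psi$. Fix $k\in\IZ$, and put $s=2^{-k}$ and
\[
  G(y)\coloneqq\Delta_kf(sy)=s^\beta v(s,sy).
\]
Then $G$ has polynomial growth and $G=\zeta*G$. Therefore $g=|G|$ and
$\rho=\jb{\cdot}$ satisfy the hypotheses of Lemma~\ref{lem:descent} on $\IR^d$,
with constants $C_n=\sup_y\jb{y}^n|\zeta(y)|$. We write
$\Psi*\Delta_kf=(\Psi*\zeta_s)*\Delta_kf$ and apply first Lemma~\ref{lem:kernel}
with $n=L$ and then Lemma~\ref{lem:descent}. For $\|\Psi\|_*\le1$ this gives
\begin{align*}
  |(\Psi*\Delta_kf)(0)|^\gamma
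  &\lesssim\bigg(\min\{s^{L+d},s^{-R-1}\}
     \int_{\IR^d}\jb{y}^{-L}|G(y)|\dd y\bigg)^\gamma\\
  &\lesssim\int_{\IR^d}\min\{s^{\gamma(L+d+\beta)},s^{-\delta}\}\,s^{-d}
     \jb{y/s}^{-N}|v(s,y)|^\gamma\dd y.
\end{align*}
By the choice of $N$, the weight in the last integral is at most
$s^\delta\jb{y}^{-d-2\delta}$ if $s\le1$, and at most
$s^\delta(s+|y|)^{-d-2\delta}$ if $s\ge1$. In both cases it is
$\lesssim\kappa_0(s,y)$. On $(s/2,s]$ the function $v(\cdot,y)$ is constant and
$\kappa_0(\cdot,y)\simeq\kappa_0(s,y)$, so
\[
  |(\Psi*\Delta_kf)(0)|^\gamma
  \lesssim\int_{(s/2,s]\times\IR^d}\kappa_0\,|v|^\gamma\dd\mu.
\]
Summing over $k$ and using $\ell^\gamma\subset\ell^1$ proves \eqref{eq:B}.
Finally, if $f=\sum_k\Delta_kf$ in $\cS'_R$, then \eqref{eq:C} at $z=(t,0)$
follows from \eqref{eq:B} with $\Psi=\Phi_t$, because $\|\Phi_t\|_*$ is bounded
for $1/2<t\le1$.
\end{proof}

\end{document}
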